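\documentclass[10pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\ph}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Presentations and AF cores for categories of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 22A22}
\keywords{Category of paths, Cuntz-Krieger algebra, groupoid, AF groupoid}

\begin{abstract}
We give short, self-contained proofs of Spielberg's presentation of the $C^*$-algebras of a category of paths by generators and relations, and of his theorem on the existence of an AF core. In the finitely aligned case we obtain the presentations as stated, with no countability or amenability assumption. Without finite alignment the original list of relations is incomplete; we give a counterexample, supply the missing relation, and determine when it can be omitted. The AF core is obtained without the hypotheses of nondegeneracy and non-isotropy.
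\end{abstract}

\maketitle

\section{Introduction}

The algebras of Cuntz and Krieger \cite{CK}, and their generalizations to higher-rank graphs \cite{KP,RSY}, are defined by generators and relations. In \cite{Sp1} Spielberg reversed the order of events. He attached a groupoid to any category of paths, and deduced the relations from the groupoid. This is the main result of \cite{Sp1}, and it comes in three parts: a presentation of the Toeplitz algebra in general (Theorem 6.1 there), its form in the finitely aligned case (Theorem 6.3), and a presentation of the Cuntz-Krieger algebra (Theorem 8.2). A second substantial result, Theorem 9.8, gives conditions on a degree functor under which the core is AF. Our purpose is to give simple proofs of all four statements, after correcting the first.

The proof of the presentations in \cite{Sp1} rests on an extension theory for Boolean ring homomorphisms, a calculus of joins of partial isometries, the disintegration theorem, and an analysis of the boundary by cofinal sequences. Later treatments extend the results to left cancellative small categories and remove the assumption of amenability \cite{Sp2}, or identify the algebras with those of an inverse semigroup \cite{DM,BKQS,OP}, so that the theory of \cite{Pat,Ex} can be applied. None of these results is assumed here. We use only the definitions and the elementary facts about \'etale groupoids recalled in section \ref{s.groupoid}.

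The idea is to check everything on a neighborhood of one unit at a time. A family of operators indexed by the zigzags defines a representation as soon as zigzags with the same germ give operators that agree locally. In the finitely aligned case this agreement is immediate from the identity $T_\zeta T_\lambda=T_{\ph_\zeta(\lambda)}$, where $\lambda$ is a path in the domain of the zigzag map $\ph_\zeta$. In particular, we never have to reduce a word in the generators to a normal form.

This point of view also shows that \cite[Theorem 6.1]{Sp1} is false as stated. Its last relation concerns zigzags that act trivially on their whole domain, whereas the groupoid also notices those that act trivially near a point. Example \ref{e.counter} is a $2$-graph in which the difference matters. We prove the corrected theorem, and we prove the original statement in every case in which it holds (Corollary \ref{c.original}). The two groupoids involved here are compared in \cite{Li,NS}. Some errors in \cite{Sp1} concerning relative categories of paths are noted in \cite{Sp2}, but our example does not involve a subcategory.

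For the AF core, the difficulty in \cite{Sp1} is to show that certain orbits are finite. This is done in Lemma 9.4 there, by an inductive construction of an infinite diagram of minimal common extensions, generalizing \cite[Lemma 3.2]{RSY}. We keep the first step of that proof, the choice of a greatest initial segment with degree in a given finite set. We then observe that this choice makes every point isolated in its orbit, and finiteness follows by compactness. Two of the hypotheses turn out to be unnecessary.

Some of our ingredients are familiar. Lemma \ref{l.diagonal} is the usual argument with minimal projections, as in \cite{LR}. Theorem \ref{t.general} can be viewed as an instance of the decomposition of a groupoid algebra as an inverse semigroup crossed product \cite{Pat,Ex,N}, and the induction in its proof is a scalar version of an argument in \cite[Appendix B]{BM}. The use of a minimal set in Lemma \ref{l.finite} is a classical device of topological dynamics, and the structure of compact principal groupoids is known from \cite{GPS}. We include proofs of all that we use.

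Section \ref{s.general} treats the general presentation, sections \ref{s.aligned} and \ref{s.boundary} the finitely aligned case, and section \ref{s.core} the AF core. We identify vertices with identity morphisms. Representations are allowed to be degenerate, and the join of an empty family of projections is zero.

\section{The groupoid}\label{s.groupoid}

We recall the definitions from \cite{Sp1}. A \emph{category of paths} is a small category $\Lambda$ with left and right cancellation, in which a product is a vertex only if both factors are. We write $\alpha\le\beta$ if $\beta\in\alpha\Lambda$; this is a partial order. The \emph{shifts} are the bijection $\tau^\alpha:s(\alpha)\Lambda\to\alpha\Lambda$, $\lambda\mapsto\alpha\lambda$, and its inverse $\sigma^\alpha$.

\begin{Definition}
Fix a subcategory $\Lambda_0\subseteq\Lambda$. A \emph{zigzag} is a tuple $\zeta=(\alpha_1,\beta_1,\dots,\alpha_n,\beta_n)$ in $\Lambda_0$ with $r(\alpha_i)=r(\beta_i)$ and $s(\beta_i)=s(\alpha_{i+1})$. We put $r(\zeta)=s(\alpha_1)$ and $s(\zeta)=s(\beta_n)$, and let $\ol\zeta$ be the reversed tuple. The partial bijection
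\[
\ph_\zeta=\sigma^{\alpha_1}\tau^{\beta_1}\cdots\sigma^{\alpha_n}\tau^{\beta_n}
\]
of $\Lambda$ has domain $A(\zeta)$, called a \emph{zigzag set}. Zigzags are multiplied by concatenation. We let $\CZ$ be the set of zigzags together with an element $0$, which has the empty map and serves as the product $\zeta\xi$ when $s(\zeta)\ne r(\xi)$.
\end{Definition}

Thus $\ph_{\zeta\xi}=\ph_\zeta\ph_\xi$ and $\ph_{\ol\zeta}=\ph_\zeta^{-1}$, whence
\[
A(\zeta)\cap A(\xi)=A(\ol\zeta\zeta\ol\xi\xi),\qquad \ph_\zeta^{-1}(A(\xi))=A(\xi\zeta).
\]
If $\lambda\in A(\zeta)$, then $\lambda\Lambda\subseteq A(\zeta)$ and $\ph_\zeta(\lambda\mu)=\ph_\zeta(\lambda)\mu$.

Let $\CA$ be the ring of sets generated by the zigzag sets. The closed span in $\ell^\infty(\Lambda)$ of the functions $\chi_{A(\zeta)}$ is a commutative $C^*$-algebra, which we identify with $C_0(X)$. For $E\in\CA$, the function $\chi_E$ becomes the characteristic function of a compact-open set $\wh E\subseteq X$. We call $E$ \emph{basic} if $E=A(\xi)\setminus\bigcup_{i=1}^nA(\xi_i)$ for some $n\ge0$. The sets $\wh E$ with $E$ basic form a base for $X$. Composition with $\ph_\zeta$ induces a homeomorphism $\Phi_\zeta:\wh{A(\zeta)}\to\wh{A(\ol\zeta)}$. For $f\in C_0(X)$ we extend $f\circ\Phi_\zeta$ by zero.

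\begin{Definition}
The groupoid $G$ of $(\Lambda_0,\Lambda)$ consists of the germs $[\zeta,x]$ of the maps $\Phi_\zeta$, where $x\in\wh{A(\zeta)}$.
\end{Definition}

It is an \'etale groupoid with unit space $X$, possibly non-Hausdorff. It is covered by the compact-open bisections $\{[\zeta,x]:x\in\wh{A(\zeta)}\}$, whose characteristic functions we denote by $t_\zeta$.

Let $Y\subseteq X$ be closed and invariant. We use the same symbols for the restrictions of our functions to $G|_Y$. The convolution algebra $C_c(G|_Y)$ is spanned by the continuous compactly supported functions on open Hausdorff subsets. It embeds in its enveloping $C^*$-algebra $C^*(G|_Y)$, which contains $C_0(Y)$. (This agrees with the definition by the $I$-norm; see \cite{N}.) For $f\in C_0(Y)$, the product $t_\zeta f$ takes the value $f(x)$ at $[\zeta,x]$ and vanishes off the bisection of $\zeta$. By a partition of unity, such products span $C_c(G|_Y)$. We have
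\begin{equation}\label{eq.rules}
t_\zeta t_\xi=t_{\zeta\xi},\qquad t_\zeta^*=t_{\ol\zeta},\qquad t_\zeta^*t_\zeta=\chi_{A(\zeta)},\qquad ft_\zeta=t_\zeta\,(f\circ\Phi_\zeta).
\end{equation}
In particular the $t_\zeta$ generate $C^*(G|_Y)$.

\section{Generators and relations}\label{s.general}

\begin{Lemma}\label{l.diagonal}
Let $\CE$ generate the ring $\CA$, and let $\{P_E:E\in\CE\}$ be commuting projections. Suppose that $\prod_{i=1}^mP_{E_i}\le\bigvee_{j=1}^nP_{F_j}$ whenever $\bigcap_iE_i\subseteq\bigcup_jF_j$, where $m\ge1$, $n\ge0$. Then there is a unique representation $\rho$ of $C_0(X)$ with $\rho(\chi_E)=P_E$ for $E\in\CE$.
\end{Lemma}

\begin{proof}
Let $E_1,\dots,E_k\in\CE$. For nonempty $I\subseteq\{1,\dots,k\}$ put
\[
e_I=\prod_{i\in I}\chi_{E_i}\prod_{j\notin I}(1-\chi_{E_j}),\qquad p_I=\prod_{i\in I}P_{E_i}\prod_{j\notin I}(1-P_{E_j}).
\]
Both families consist of orthogonal projections, and by hypothesis $p_I=0$ if $e_I=0$. So $e_I\mapsto p_I$ defines a representation of the finite-dimensional algebra generated by the $\chi_{E_i}$, taking $\chi_{E_i}=\sum_{I\ni i}e_I$ to $P_{E_i}$. These representations are compatible and contractive, and the union of their domains is dense.
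\end{proof}

The relations of \cite[Theorem 6.1]{Sp1}, for a family of Hilbert space operators $\{T_\zeta:\zeta\in\CZ\}$, are the following.
\begin{itemize}
\item[(Z1)] $T_\zeta T_\xi=T_{\zeta\xi}$.
\item[(Z2)] $T_{\ol\zeta}=T_\zeta^*$.
\item[(Z3)] $T_\zeta^*T_\zeta=\bigvee_{i=1}^nT_{\zeta_i}^*T_{\zeta_i}$ if $A(\zeta)=\bigcup_{i=1}^nA(\zeta_i)$, $n\ge0$.
\item[(Z4)] $T_\zeta=T_\zeta^*T_\zeta$ if $\ph_\zeta$ is the identity on $A(\zeta)$.
\end{itemize}

\begin{Lemma}\label{l.covariant}
If \textup{(Z1)--(Z4)} hold, there is a unique representation $\rho$ of $C_0(X)$ with $\rho(\chi_{A(\zeta)})=T_\zeta^*T_\zeta$. Moreover,
\begin{equation}\label{eq.cov}
\rho(f)T_\zeta=T_\zeta\,\rho(f\circ\Phi_\zeta),\qquad f\in C_0(X).
\end{equation}
\end{Lemma}

\begin{proof}
By (Z3), $P_{A(\zeta)}=T_\zeta^*T_\zeta$ depends only on the set $A(\zeta)$. Applying (Z4) to $\ol\zeta\zeta\ol\xi\xi$ gives $P_{A(\zeta)}P_{A(\xi)}=P_{A(\zeta)\cap A(\xi)}$. So these operators are commuting projections, and the $T_\zeta$ are partial isometries. If $E$, $F_1,\dots,F_n$ are zigzag sets with $E\subseteq\bigcup_jF_j$, then $P_E=\bigvee_jP_{E\cap F_j}\le\bigvee_jP_{F_j}$ by (Z3). Lemma \ref{l.diagonal} now provides $\rho$.

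The equation $T_\zeta^*\rho(f)T_\zeta=\rho(f\circ\Phi_\zeta)$ holds for $f=\chi_{A(\xi)}$, both sides being $T_{\xi\zeta}^*T_{\xi\zeta}$. Hence it holds for all $f$. Multiply on the left by $T_\zeta$, and use that $T_\zeta T_\zeta^*=P_{A(\ol\zeta)}$ commutes with $\rho(f)$.
\end{proof}

We write $P_E=\rho(\chi_E)$ for all $E\in\CA$. For a basic set $E=A(\xi)\setminus\bigcup_iA(\xi_i)$ this is the polynomial $T_\xi^*T_\xi\prod_i(1-T_{\xi_i}^*T_{\xi_i})$ in the generators.

\begin{Theorem}\label{t.general}
Let $G$ be the groupoid of $(\Lambda_0,\Lambda)$, and let $Y\subseteq X$ be closed and invariant. The formula $T_\zeta=\pi(t_\zeta)$ is a bijection from the representations $\pi$ of $C^*(G|_Y)$ to the families satisfying \textup{(Z1)--(Z4)} and
\begin{itemize}
\item[(Z5)] $T_\zeta P_E=P_E$ if $E\subseteq A(\zeta)$ is basic and $\Phi_\zeta$ is the identity on $\wh E$.
\item[(Z6)] $P_E=0$ if $E$ is basic and $\wh E\cap Y=\emptyset$.
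\end{itemize}
In particular $C^*(G)$ is presented by \textup{(Z1)--(Z5)}.
\end{Theorem}

\begin{proof}
The $t_\zeta$ generate $C^*(G|_Y)$. They satisfy the relations, by \eqref{eq.rules} and because the germs of an identity map are units. Conversely, let $\{T_\zeta\}$ satisfy the relations. By (Z6), which is automatic if $Y=X$, we may regard $\rho$ as a representation of $C_0(Y)$.

We first claim that if $U\subseteq Y$ is relatively open and $[\zeta,x]=[\xi,x]$ for all $x\in U$, then
\begin{equation}\label{eq.local}
T_\zeta\rho(h)=T_\xi\rho(h),\qquad h\in C_0(U).
\end{equation}
The functions $h$ satisfying this equation form a closed ideal in $C_0(Y)$, so it is enough to find, for each $x\in U$, one that does not vanish at $x$. Choose a basic $E\subseteq A(\ol\xi\zeta)$ such that $x\in\wh E$ and $\Phi_{\ol\xi\zeta}$ is the identity on $\wh E$. Then $T_\xi^*T_\zeta P_E=P_E$ by (Z5), and so by \eqref{eq.cov},
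\[
T_\xi P_E=P_{A(\ol\xi)}T_\zeta P_E=T_\zeta P_{A(\ol\xi\zeta)}P_E=T_\zeta P_E.
\]
Thus $h=\chi_E$ will do.

Next we show, by induction on $n$, that
\[
\sum_{i=1}^nt_{\zeta_i}f_i=0\quad\text{implies}\quad\sum_{i=1}^nT_{\zeta_i}\rho(f_i)=0,\qquad f_i\in C_0(Y).
\]
There is nothing to prove if $n=0$. Otherwise, multiplying $f_n$ by $\chi_{A(\zeta_n)}$ changes neither sum, so assume that $f_n$ vanishes off $\wh{A(\zeta_n)}$. For $i<n$, let $U_i$ be the open set of $x\in Y$ at which $[\zeta_i,x]$ and $[\zeta_n,x]$ are defined and equal. If $f_n(x)\ne0$, then evaluating the first sum at $[\zeta_n,x]$ shows that $x$ lies in some $U_i$. Since a finite sum of closed ideals is closed, $f_n=\sum_{i<n}h_i$ with $h_i\in C_0(U_i)$. We have $t_{\zeta_n}h_i=t_{\zeta_i}h_i$, and $T_{\zeta_n}\rho(h_i)=T_{\zeta_i}\rho(h_i)$ by \eqref{eq.local}. Therefore the two sums equal $\sum_{i<n}t_{\zeta_i}(f_i+h_i)$ and $\sum_{i<n}T_{\zeta_i}\rho(f_i+h_i)$, and the inductive hypothesis applies.

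It follows that $\pi(t_\zeta f)=T_\zeta\rho(f)$ defines a linear map on $C_c(G|_Y)$. It preserves products and adjoints, since these are computed on one side by \eqref{eq.rules} and on the other by the identical rules (Z1), (Z2) and \eqref{eq.cov}. So it extends to $C^*(G|_Y)$, and $\pi(t_\zeta)=\pi(t_\zeta\chi_{A(\zeta)})=T_\zeta$.
\end{proof}

We now explain what happens without (Z5). Let $G'$ be defined like $G$, except that $(\zeta,x)$ and $(\xi,x)$ are identified only if $\ph_\zeta$ and $\ph_\xi$ are defined and equal on a zigzag set $A(\theta)$ with $x\in\wh{A(\theta)}$. This is the transformation groupoid of the inverse semigroup $\{\ph_\zeta\}$ acting on $X$. The remarks on $C_c(G)$ in section \ref{s.groupoid} apply to it equally, and there is a natural surjection $G'\to G$.

\begin{Corollary}\label{c.original}
The relations \textup{(Z1)--(Z4)} present $C^*(G')$. They present $C^*(G)$, with generators $t_\zeta$, if and only if $G'=G$.
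\end{Corollary}

\begin{proof}
Repeat the preceding proof for $G'$, with $Y=X$. We used (Z5) only to obtain $T_\xi^*T_\zeta P_E=P_E$. Now we may take $E=A(\theta)$, and this equation is (Z4) for $\ol\xi\zeta\ol\theta\theta$. If $[\zeta,x]=[\xi,x]$ in $G$ but not in $G'$, then for a small neighborhood $\wh E$ of $x$ the element $(t_\zeta-t_\xi)\chi_E$ is zero in $C^*(G)$ and nonzero in $C^*(G')$. Hence it cannot vanish as a consequence of (Z1)--(Z4).
\end{proof}

\begin{Example}\label{e.counter}
Let $\kappa$ be the permutation of $\IN$ that exchanges $0$ and $1$ and fixes the rest. Let $\Lambda_0=\Lambda$ have vertices $w,u,u',v_1,v_2$ and edges
\[
\gamma_i:w\to u,\quad\delta_i:w\to u',\quad\alpha_j:u\to v_j,\quad\beta_j:u'\to v_j\qquad(i\in\IN,\ j=1,2),
\]
with identifications $\beta_1\delta_i=\alpha_1\gamma_i$ and $\beta_2\delta_i=\alpha_2\gamma_{\kappa(i)}$. This is a $2$-graph, in which $\alpha_j$, $\delta_i$ have degree $(1,0)$ and $\beta_j$, $\gamma_i$ have degree $(0,1)$. It is a variant of \cite[Example 4.11]{Sp1}.

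Give the paths $\gamma_i$, $\delta_i$, $\alpha_1\gamma_i$, $\alpha_2\gamma_i$ the label $i$. If some entry of a zigzag $\zeta$ has source $w$, then $A(\zeta)$ has at most one element, since $w\Lambda=\{w\}$. For such $\zeta$, and for $\zeta=0$, put $T_\zeta=0$. For any other $\zeta$, the map $\ph_\zeta$ carries the infinite set $s(\zeta)\Lambda w$ onto $r(\zeta)\Lambda w$. It acts on the labels by $\kappa^{m}$, where $m$ is the number of entries of $\zeta$ equal to $\beta_2$. In this case put
\[
T_\zeta=(-1)^{m}e_{r(\zeta),s(\zeta)},
\]
using matrix units indexed by $u,u',v_1,v_2$. Relations (Z1) and (Z2) are clear. (Z3) holds because $T_\zeta^*T_\zeta$ is $e_{s(\zeta),s(\zeta)}$ or $0$ according as $A(\zeta)$ is infinite or finite. (Z4) holds because if $T_\zeta\neq0$ and $\ph_\zeta$ is an identity map, then $r(\zeta)=s(\zeta)$ and $m$ is even.

Now let $\zeta=(\alpha_2,\beta_2,\beta_1,\alpha_1)$. Then $A(\zeta)=\{\gamma_i:i\in\IN\}$ and $\ph_\zeta(\gamma_i)=\gamma_{\kappa(i)}$. So $\ph_\zeta$ is the identity on the basic set $E=A(\zeta)\setminus(\gamma_0\Lambda\cup\gamma_1\Lambda)$, and $t_\zeta\chi_E=\chi_E$ in $C^*(G)$. But $P_E=e_{u,u}$ and $T_\zeta P_E=-P_E$. Thus this family satisfies (Z1)--(Z4) and does not come from a representation of $C^*(G)$.
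\end{Example}

\section{Finite alignment}\label{s.aligned}

From now on $\Lambda_0=\Lambda$, and $\Lambda$ is \emph{finitely aligned}: each intersection $\alpha\Lambda\cap\beta\Lambda$ is a finite union of \emph{tail sets} $\gamma\Lambda$. Then
\[
\alpha\Lambda\cap\beta\Lambda=\bigcup_{\gamma\in\alpha\vee\beta}\gamma\Lambda,
\]
where $\alpha\vee\beta$ is the finite set of minimal elements of the left side. Let $\CJ$ be the collection of finite unions of tail sets. It is closed under intersections, and under taking images by $\tau^\alpha$ and $\sigma^\alpha$. Hence every zigzag set lies in $\CJ$, and the tail sets generate $\CA$.

Evaluation at a path is a character of $C_0(X)$, and distinct paths give distinct characters because $\le$ is antisymmetric. In this way $\Lambda$ is a dense subset of $X$, and $\Phi_\zeta$ extends $\ph_\zeta$. We write $t_\alpha=t_{(r(\alpha),\alpha)}$.

\begin{Theorem}\label{t.toeplitz}
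Let $\Lambda$ be a finitely aligned category of paths. The formula $T_\alpha=\pi(t_\alpha)$ is a bijection from the representations $\pi$ of $C^*(G)$ to the families $\{T_\alpha:\alpha\in\Lambda\}$ satisfying
\begin{itemize}
\item[(T1)] $T_\alpha^*T_\alpha=T_{s(\alpha)}$.
\item[(T2)] $T_\alpha T_\beta=T_{\alpha\beta}$ if $s(\alpha)=r(\beta)$.
\item[(T3)] $T_\alpha T_\alpha^*T_\beta T_\beta^*=\bigvee_{\gamma\in\alpha\vee\beta}T_\gamma T_\gamma^*$.
\end{itemize}
\end{Theorem}

\begin{proof}
The $t_\alpha$ satisfy these relations, since $t_\alpha$ corresponds to the map $\tau^\alpha$ and $t_\alpha t_\alpha^*=\chi_{\alpha\Lambda}$. They generate $C^*(G)$, since $t_\zeta=t_{\alpha_1}^*t_{\beta_1}\cdots t_{\alpha_n}^*t_{\beta_n}$.

Conversely, let $\{T_\alpha\}$ be given. The $T_v$ for $v\in\Lambda^0$ are orthogonal projections, the $P_{\alpha\Lambda}=T_\alpha T_\alpha^*$ are commuting projections, and $P_{\gamma\Lambda}\le P_{\beta\Lambda}$ if $\beta\le\gamma$. By (T3) and induction, $\prod_iP_{\alpha_i\Lambda}$ is a finite join of projections $P_{\gamma\Lambda}$ with $\gamma\in\bigcap_i\alpha_i\Lambda$. If $\bigcap_i\alpha_i\Lambda\subseteq\bigcup_j\beta_j\Lambda$, then each such $\gamma$ extends some $\beta_j$. So Lemma \ref{l.diagonal} gives a representation $\rho$ of $C_0(X)$, and we put $P_E=\rho(\chi_E)$. For $E\in\CJ$ we have
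\begin{equation}\label{eq.conj}
T_\alpha P_ET_\alpha^*=P_{\tau^\alpha E},\qquad T_\alpha^*P_ET_\alpha=P_{\sigma^\alpha E}.
\end{equation}
The first equation holds for tail sets by (T2). It passes to finite unions because $f\mapsto T_\alpha\rho(f)T_\alpha^*$ is a homomorphism, $T_\alpha^*T_\alpha$ being in the range of $\rho$. The second follows from the first, as
\[
T_\alpha^*P_ET_\alpha=T_\alpha^*P_{E\cap\alpha\Lambda}T_\alpha=T_\alpha^*(T_\alpha P_{\sigma^\alpha E}T_\alpha^*)T_\alpha=P_{\sigma^\alpha E}.
\]

Define $T_\zeta=T_{\alpha_1}^*T_{\beta_1}\cdots T_{\alpha_n}^*T_{\beta_n}$ and $T_0=0$. Then (Z1) and (Z2) hold. Repeated use of \eqref{eq.conj} gives $T_\zeta^*T_\zeta=P_{A(\zeta)}$, and hence (Z3). Since $T_\beta T_\lambda=T_{\beta\lambda}$ and $T_\alpha^*T_{\alpha\mu}=T_\mu$, we also have
\begin{equation}\label{eq.key}
T_\zeta T_\lambda=T_{\ph_\zeta(\lambda)},\qquad\lambda\in A(\zeta).
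\end{equation}
Suppose that $\Phi_\zeta$ is the identity on $\wh E$, with $E$ basic. Write $E=\bigcup_{\lambda\in F}\lambda\Lambda\setminus B$ with $F$ finite and $B\in\CJ$. If $\lambda\in B$ then $\lambda\Lambda\subseteq B$, so we may assume that $F\subseteq E$. Then $\ph_\zeta$ fixes each $\lambda\in F$, and by \eqref{eq.key}, $T_\zeta$ is the identity on the range of $T_\lambda$. As $P_E\le\bigvee_{\lambda\in F}T_\lambda T_\lambda^*$, this proves (Z5). The case $E=A(\zeta)$ gives (Z4). Theorem \ref{t.general} now yields $\pi$ with $\pi(t_\alpha)=T_{r(\alpha)}^*T_\alpha=T_\alpha$.
\end{proof}

\begin{Remark}
With $E$ and $F\subseteq E$ as in the last paragraph, zigzag maps that agree on $E$ agree on each $\lambda\Lambda$ with $\lambda\in F$, and these sets cover $E$. Thus $G'=G$, as is known from \cite{Li,NS}. So \cite[Theorem 6.1]{Sp1} is correct as stated when $\Lambda_0=\Lambda$ is finitely aligned.
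\end{Remark}

\section{Restriction to the boundary}\label{s.boundary}

A subset of $\Lambda$ is \emph{hereditary} if it contains the initial segments of its elements. Directed sets are understood to be nonempty.

\begin{Lemma}\label{l.points}
The map $x\mapsto\{\alpha:x\in\wh{\alpha\Lambda}\}$ is a bijection from $X$ onto the directed hereditary subsets of $\Lambda$.
\end{Lemma}

\begin{proof}
The tail sets generate $\CA$, so the displayed set is nonempty and determines $x$. It is hereditary, and it is directed because it meets $\alpha\vee\beta$ whenever it contains $\alpha$ and $\beta$. Conversely, let $C$ be directed and hereditary. Along the net $(\lambda)_{\lambda\in C}$, the value $\chi_{\alpha\Lambda}(\lambda)$ is eventually $1$ if $\alpha\in C$, and is always $0$ otherwise. So this net of characters converges to a point of $X$ corresponding to $C$.
\end{proof}

We identify each point of $X$ with the corresponding set of paths. By Zorn's lemma every path lies in a maximal point. The \emph{boundary} $\partial\Lambda$ is the closure of the set of maximal points.

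For $z\in X$ containing $s(\alpha)$, write $\alpha z$ for $\Phi_{(r(\alpha),\alpha)}(z)$. Then $\alpha\gamma\in\alpha z$ if and only if $\gamma\in z$, and these paths are cofinal in $\alpha z$. Thus $z\mapsto\alpha z$ is a homeomorphism of $\{z:s(\alpha)\in z\}$ onto $\{x:\alpha\in x\}$, preserving inclusion in both directions. Both sets are open and closed under enlargement. Hence the set of maximal points is invariant, and so is $\partial\Lambda$.

A set $F\subseteq v\Lambda$ is \emph{exhaustive} at $v$ if every path in $v\Lambda$ has a common extension with some element of $F$.

\begin{Lemma}\label{l.exhaustive}
A finite set $F\subseteq v\Lambda$ is exhaustive at $v$ if and only if every $x\in\partial\Lambda$ containing $v$ meets $F$.
\end{Lemma}

\begin{proof}
If $\gamma\in v\Lambda$ has no common extension with any element of $F$, then a maximal point containing $\gamma$ misses $F$. Conversely, let $F$ be exhaustive, and let $x\ni v$ be maximal. The compact sets $\{y\in X:\lambda\in y,\ y\cap F\ne\emptyset\}$, for $\lambda\in x$, are nonempty and decrease as $\lambda$ increases. A point of their intersection contains $x$, so it equals $x$. Thus the open set $\{x:v\in x,\ x\cap F=\emptyset\}$ contains no maximal point, and therefore misses $\partial\Lambda$.
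\end{proof}

\begin{Theorem}\label{t.ck}
Let $\Lambda$ be a finitely aligned category of paths. The formula $T_\alpha=\pi(t_\alpha)$ is a bijection from the representations $\pi$ of $C^*(G|_{\partial\Lambda})$ to the families satisfying \textup{(T1)--(T3)} and
\begin{itemize}
\item[(T4)] $T_v=\bigvee_{\beta\in F}T_\beta T_\beta^*$ if $F$ is a finite exhaustive set at $v$.
\end{itemize}
\end{Theorem}

\begin{proof}
By Theorems \ref{t.general} and \ref{t.toeplitz}, we need only show that (T4) holds if and only if $\rho$ vanishes on $C_0(X\setminus\partial\Lambda)$. Consider the sets $E=\alpha\Lambda\setminus\bigcup_{\beta\in F}\alpha\beta\Lambda$, with $F\subseteq s(\alpha)\Lambda$ finite. The $\wh E$ form a base for $X$. Indeed, a neighborhood of $x$ is given by requiring finitely many paths and excluding finitely many. We may replace the former by one upper bound $\alpha\in x$, and each excluded $\delta$ by the elements of $\alpha\vee\delta$. By Lemma \ref{l.exhaustive} and invariance, $\wh E$ misses $\partial\Lambda$ exactly when $F$ is exhaustive. Since
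\[
P_E=T_\alpha\Bigl(T_{s(\alpha)}-\bigvee_{\beta\in F}T_\beta T_\beta^*\Bigr)T_\alpha^*,
\]
the vanishing of all such $P_E$ is equivalent to (T4).
\end{proof}

\section{The AF core}\label{s.core}

Write $[\alpha,\beta,z]$ for the germ of $\tau^\alpha\sigma^\beta$ at $\beta z$. It has range $\alpha z$, and
\[
[\alpha,\beta,\gamma z]=[\alpha\gamma,\beta\gamma,z],\qquad[\alpha,\beta,z][\beta,\delta,z]=[\alpha,\delta,z].
\]
Every germ $[\zeta,x]$ has this form: $x$ contains some $\beta\in A(\zeta)$, and $\ph_\zeta=\tau^{\ph_\zeta(\beta)}\sigma^\beta$ on $\beta\Lambda$.

Let $\psi$ be a \emph{degree functor}, that is, a homomorphism from $\Lambda$ to an abelian group. The value $\psi(\alpha)-\psi(\beta)$ depends only on the germ $[\alpha,\beta,z]$, since it is the change in degree of the paths near $\beta z$. The kernel of this cocycle is the \emph{fixed point groupoid}
\[
G^\psi=\{[\alpha,\beta,z]:\psi(\alpha)=\psi(\beta)\}.
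\]
We assume the following, which hold under conditions (1) and (2) of \cite[Lemma 9.4]{Sp1}.
\begin{itemize}
\item[(D1)] Every infinite set of paths of one degree has a finite subset with no common extension.
\item[(D2)] Every finite subset of $\psi(\Lambda)$ lies in a finite set $S\subseteq\psi(\Lambda)$ that is \emph{$\vee$-closed}: if $\psi(\alpha),\psi(\beta)\in S$, then $\psi(\alpha\vee\beta)\subseteq S$.
\end{itemize}
(Condition (1) there asks for no minimal common extension. This is the same, because a finite intersection of tail sets lies in $\CJ$.)

\begin{Lemma}\label{l.isolated}
Let $S$ be a finite $\vee$-closed set containing $0$. Then
\[
G_S=\{[\alpha,\beta,z]:\psi(\alpha)=\psi(\beta)\in S\}
\]
is an open principal subgroupoid of $G$, and each $x\in X$ is isolated in its $G_S$-orbit.
\end{Lemma}

\begin{proof}
For $x\in X$, the set $\{\gamma\in x:\psi(\gamma)\in S\}$ contains a vertex, is finite by (D1), and is directed because $S$ is $\vee$-closed. So it has a greatest element $\omega(x)$.

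If $\psi(\alpha)\in S$, then $\omega(\alpha z)=\alpha\gamma$, where $\gamma$ is the greatest element of $\{\gamma\in z:\psi(\alpha)+\psi(\gamma)\in S\}$. This $\gamma$ depends only on $z$ and $\psi(\alpha)$. Hence if $g=[\alpha,\beta,z]$ with $\psi(\alpha)=\psi(\beta)\in S$, we may write $z=\gamma z'$ and obtain $g=[\omega(\alpha z),\omega(\beta z),z']$. In other words, an element of $G_S$ with source $x$ and range $y$ has the form
\begin{equation}\label{eq.normal}
[\omega(y),\omega(x),z'],\qquad x=\omega(x)z',\quad y=\omega(y)z',\quad\psi(\omega(x))=\psi(\omega(y)).
\end{equation}
Here $z'$ is determined by $x$, and also by $y$. It follows that $G_S$ is closed under products, and that its elements are determined by their source and range. It is plainly open and closed under inverses.

Finally, suppose that $y$ is as in \eqref{eq.normal} and lies in the neighborhood $\{y:\omega(x)\in y\}$ of $x$. Then $\omega(y)=\omega(x)\mu$, where $\psi(\mu)=0$ and $r(\mu)=s(\mu)$. If $\mu$ were not a vertex, its powers would form an infinite chain of paths of degree $0$, contrary to (D1). So $\omega(y)=\omega(x)$, and $y=x$.
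\end{proof}

\begin{Lemma}\label{l.finite}
Let $R$ be a principal \'etale groupoid whose unit space is Hausdorff and has a base of compact-open sets. If every unit is isolated in its orbit, then every compact subset of $R$ lies in a compact-open subgroupoid.
\end{Lemma}

\begin{proof}
Enlarge the compact set to a compact-open set $K$ with $K=K^{-1}\supseteq s(K)$. The powers $K^n$ are compact-open and increase to a subgroupoid $H$. The sets $W_n=s(K^{n+1}\setminus K^n)$ are compact. They decrease, since $K^{n+1}x=K^nx$ implies $K^{n+2}x=K^{n+1}x$. Each $K^nx$ is finite and $H$ is principal, so $W=\bigcap_nW_n$ is the set of units with infinite $H$-orbit. Thus $W$ is compact and $H$-invariant.

If $W\ne\emptyset$, choose a minimal nonempty closed $H$-invariant set $M\subseteq W$, and let $x\in M$. The $H$-orbit of $x$ is infinite, so its accumulation points form a nonempty closed subset of $M$. This subset is $H$-invariant, because open bisections of $H$ act by homeomorphisms preserving orbits. By hypothesis it omits $x$, contradicting minimality. Therefore $W=\emptyset$. So some $W_n$ is empty, and $H=K^n$.
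\end{proof}

Following \cite[III.1.1]{Ren}, a groupoid is \emph{elementary} if it is a countable disjoint union of groupoids $\{1,\dots,k\}^2\times U$, with $U$ a space. A groupoid with totally disconnected unit space is \emph{AF} if it is the increasing union of a sequence of open elementary subgroupoids containing the unit space.

\begin{Theorem}\label{t.af}
Let $\Lambda$ be a countable finitely aligned category of paths, and let $\psi$ be a degree functor satisfying \textup{(D1)} and \textup{(D2)}. Then $G^\psi$ is an AF groupoid.
\end{Theorem}

\begin{proof}
By (D2), $G^\psi$ is the directed union of the open subgroupoids $G_S$. So by Lemmas \ref{l.isolated} and \ref{l.finite}, every compact subset of $G^\psi$ lies in a compact-open principal subgroupoid. As $\Lambda$ is countable, $G^\psi$ is $\sigma$-compact. It is therefore the increasing union of a sequence of such subgroupoids.

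It remains to see that if $H$ is one of them, then $H\cup X$ is elementary. Let $x\in H^0$ and $Hx=\{g_1,\dots,g_k\}$. The $g_i$ have distinct ranges, so there are compact-open bisections $B_i\ni g_i$ of $H$ with a common source $U$ and disjoint ranges. Shrink $U$ so that it misses the compact set $s(H\setminus\bigcup_iB_i)$. Then $V=\bigsqcup_ir(B_i)$ is a compact-open $H$-invariant neighborhood of $x$, and
\[
H|_V=\bigsqcup_{i,j}B_iB_j^{-1}\cong\{1,\dots,k\}^2\times U.
\]
Finitely many such sets $V$ cover $H^0$. Removing the earlier ones from each only shrinks its $U$, so we may take them to be disjoint. The open set $X\setminus H^0$ supplies one more piece, with $k=1$.
\end{proof}

\begin{Remark}
Theorem 9.8 of \cite{Sp1} assumes in addition that $\psi$ is nondegenerate and non-isotropic. Neither assumption was used above. The second, which amounts to triviality of the isotropy of $G^\psi$, is a consequence of (D1) and (D2) by Lemma \ref{l.isolated}.
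\end{Remark}

\end{document}
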